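# Optimal fast formation of a topological vortex in BEC: a sharp limit on atom loss and pulses that reach it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological vortex formation in a spinor BEC loses atoms near the zero of the magnetic field. Counter-diabatic driving reduces this loss, but the smallest possible loss has not been known. In this Letter we determine it in the fast regime, where the atoms do not move during the control. Let $A$ be the time integral of the gradient of the Larmor frequency and $n(0)$ the normalized density on the axis. For hyperfine spin $F=1$ and large $A$, the least fraction lost by any axially symmetric control with a linear field is $16\pi C\,n(0)/A^2$, where $C$ is fixed by a convergent iteration and $1.52<C<1.541$. We construct pulse sequences that attain this value with one set of Ioffe bars and the bias coil. At fixed peak fields their loss falls with the duration as $T^{-2}$, whereas the counter-diabatic linear ramp cannot do better than $T^{-1}$ for any choice of its free parameter. An explicit error bound carries these results over to the Gross-Pitaevskii equation.

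---

The spin of an alkali atom provides a convenient handle on the phase of a condensate. If the bias field of an Ioffe-Pritchard trap is reversed, a spin that follows the local field acquires a phase that winds $2F$ times around the axis, and a vortex results [1]. This method has been realized in several laboratories [2]. Its weakness is that the field vanishes on the axis during the reversal. Nearby atoms leave the weak field seeking state (WFSS) and are lost, and a faster reversal loses more of them.

Masuda, Güngördü, Chen, Ohmi and Nakahara [3] addressed this problem with a counter-diabatic field (CDF) [4]. The exact CDF is not divergence free, so they replaced it by a quadrupole field that matches it at one radius $r_0$. They found numerically that many more atoms survive a fast ramp, and they left the optimization of $r_0$ open. Ollikainen *et al.* [5] extended the scheme to a vortex pump and improved it with a nonlinear ramp and an optical plug. These works compare particular waveforms. They do not determine how small the loss can be.

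The purpose of this Letter is to optimize over all waveforms. We show that the amplitude for a spin to remain unflipped is a band-limited function of position, so that the loss obeys a diffraction limit. We solve the resulting extremal problem for $F=1$ and convert its solution into coil currents.

Two ingredients are borrowed. The extremal property of the Airy pattern is classical in optics [6]. The synthesis of pulses from a polynomial is due to Shinnar and Le Roux [7] and, in the form needed here, to Low, Yoder and Chuang [8], who also applied it to spatially selective rotations. A quadratic gain over a linear ramp is familiar from quantum search [9,10], where the Chebyshev sequences of Ref. [10] optimize the worst-case error beyond a threshold. The number of atoms lost is a different objective and leads to different sequences.

We begin, as in the derivation of the CDF, with atoms held at fixed positions $\boldsymbol r=(x,y)$. Motion and interactions are restored at the end. The Hamiltonian is

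$$
H_B=\hbar\gamma\,\boldsymbol B\cdot\boldsymbol F,\qquad \boldsymbol B(\boldsymbol r,t)=\boldsymbol B_{\rm u}(t)+G(t)\boldsymbol r ,
\tag{1}
$$

where $\gamma=|g_F|\mu_B/\hbar$. The opposite sign of $g_F$ is covered by $\boldsymbol B\to-\boldsymbol B$. The uniform field $\boldsymbol B_{\rm u}$ and the $3\times2$ matrix $G$ are arbitrary functions of time. The resource is the gradient area

$$
A=\gamma\int_0^T\|G(t)\|\,dt .
\tag{2}
$$

For the Ioffe field $B'(x,-y,0)$ the operator norm $\|G\|$ equals $|B'|$. We call a control axially symmetric if $B_z$ is independent of $x,y$ and $B_x+iB_y$ is a time-dependent complex multiple of $x-iy$ (or of $x+iy$). This includes the fields of Ref. [3] and, in each plane $z={\rm const}$, those of Ref. [5].

The gradient is off at $t=0$ and $t=T$, when the bias is $B_0$ and $-B_0$, respectively. The atoms start in $m=F$, and those that end in $m=-F$ are retained. Their density $n(\boldsymbol r)$ has unit integral and is bounded, continuous at the origin and positive there.

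Suppose that the field takes a spin $1/2$ from $|{\uparrow}\rangle$ to $a(\boldsymbol r)|{\uparrow}\rangle+b(\boldsymbol r)|{\downarrow}\rangle$. A spin $F$ evolves as a symmetric product of $2F$ such spins [11], so its amplitude in $m=-F$ is $b^{2F}$. The lost fraction is therefore

$$
\Lambda_F=\int n\,\Phi_F(|a|^2)\,d^2r,\qquad \Phi_F(p)=1-(1-p)^{2F}.
\tag{3}
$$

Note that $p\le\Phi_F(p)\le2Fp$. A vortex at the origin requires $b(0)=0$, that is, $|a(0)|=1$.

Our main result is the following. For any family of controls of area at most $A$ that form a vortex at the origin,

$$
\liminf_{A\to\infty}\frac{A^2\Lambda_F}{16\pi n(0)}\ \ge\
\begin{cases}
1 & \text{for every } F \text{ and every field (1)},\\[2pt]
C & \text{for } F=1 \text{ and axially symmetric fields},
\end{cases}
\tag{4}
$$

where $C$ is defined in Eq. (13) below and satisfies

$$
1.52<C\le 1+\frac{16}{3\pi^2}=1.5403\ldots
\tag{5}
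$$

For a cloud of finite radius, a single set of Ioffe bars attains the second line of Eq. (4), and it attains the first line for $F=1/2$. The latter statement has a meaning for every $F$. The Ioffe field conserves $L_z/\hbar-F_z$, so the orbital angular momentum acquired per atom has magnitude $2F\hbar(1-\Lambda_{1/2})$. Equation (4) is thus also the sharp limit on angular momentum transfer.

Let us first derive the lower bound. The spin-$1/2$ equation depends linearly on $\boldsymbol r$, so its solution is an entire function of $\boldsymbol r\in\mathbb C^2$. At a complex position $\boldsymbol r+i\boldsymbol r'$ the norm of the spinor grows at a relative rate of at most $\gamma|G\boldsymbol r'|/2$. In the variable $\boldsymbol u=A\boldsymbol r/2$ we therefore have

$$
|a(\boldsymbol u+i\boldsymbol u')|\le e^{|\boldsymbol u'|},\qquad a(0)=1,
\tag{6}
$$

after a constant phase is removed. With $d\mu=d^2u/4\pi$, Eq. (3) reads

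$$
\frac{A^2\Lambda_F}{16\pi}=\int n(2\boldsymbol u/A)\,\Phi_F(|a|^2)\,d\mu .
$$

By Montel's theorem, any sequence of functions obeying Eq. (6) has a locally uniformly convergent subsequence, and the limit again obeys Eq. (6). Fatou's lemma then bounds the left side of Eq. (4) from below by the infimum of

$$
I_F[a]=\int\Phi_F(|a|^2)\,d\mu
$$

over the functions (6). For axially symmetric controls, $a$ and its limit depend only on $u=|\boldsymbol u|$.

If $I_F[a]$ is finite, $a$ is square integrable. By the Paley-Wiener-Schwartz theorem [12], an entire function with the growth (6) has its Fourier transform supported in the unit disc. We use the conventions

$$
f(\boldsymbol u)=\int\hat f(\boldsymbol k)e^{i\boldsymbol k\cdot\boldsymbol u}\frac{d^2k}{\pi},\qquad
\hat f(\boldsymbol k)=\int f e^{-i\boldsymbol k\cdot\boldsymbol u}d\mu,\qquad
\|f\|^2=\int|f|^2d\mu ,
$$

and write $\langle\cdot\rangle$ for the average over $|\boldsymbol k|\le1$. Then

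$$
I_F[a]\ge\|a\|^2=\langle|\hat a|^2\rangle\ge|\langle\hat a\rangle|^2=|a(0)|^2=1 .
\tag{7}
$$

This proves the first line of Eq. (4). The norm equals one only for $\hat a=1$ on the disc, which is the Airy amplitude $a_0(u)=2J_1(u)/u$.

Now we turn to $F=1$. The functional $I_1[a]=\int(2|a|^2-|a|^4)\,d\mu$ is not convex, so we first show that its minimum lies near $a_0$. Let $X$ be the Hilbert space of radial, square integrable functions with spectrum in the unit disc that vanish at the origin. Write $a=a_0+h$ with $h\in X$, and put $\delta=\|h\|$. Since $\langle\hat h\rangle=0$, the function $h$ is orthogonal to $a_0$. Three estimates are needed.

The first is the value of $I_1[a_0]$. The transform $O(k)$ of $a_0^2$ is the overlap area of two unit discs a distance $k$ apart, divided by $\pi$. With $k=2\cos(\vartheta/2)$ it equals $(\vartheta-\sin\vartheta)/\pi$. Hence

$$
\int a_0^4\,d\mu=\frac{2}{\pi^2}\int_0^\pi(\vartheta-\sin\vartheta)^2\sin\vartheta\,d\vartheta=1-\frac{16}{3\pi^2},
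\qquad I_1[a_0]=1+\frac{16}{3\pi^2}.
\tag{8}
$$

The second says that $h$ is small where $a_0$ is large. We have $h(u)=\langle\hat h\,[J_0(ku)-a_0(u)]\rangle$ and $\langle J_0(ku)^2\rangle=J_0^2(u)+J_1^2(u)\equiv W(u)$. The Cauchy-Schwarz inequality gives $|h|^2\le(W-a_0^2)\,\delta^2$. Moreover $W(0)=1$ and $W'=-2J_1^2/u$, so that $W\le1$ and $\int a_0^2W\,d\mu=-\int_0^\infty WW'\,du=1/2$. Together with Eq. (8) this yields

$$
\sup|h|\le\delta,\qquad \|a_0h\|\le\eta\,\delta,\qquad \eta^2=\frac{16}{3\pi^2}-\frac12,\qquad \eta<0.201 .
\tag{9}
$$

The third controls the first variation at $a_0$. The transform $w(k)$ of $a_0^3$ is the average of $O$ over a unit disc centered at distance $k$ from the origin. Let $k\le1$ and $q^2=1+k^2+2k\cos\vartheta$. We have $O'(q)=-(2/\pi)\sqrt{1-q^2/4}$, and an integration by parts gives

$$
w'(k)=\frac1\pi\int_0^{2\pi}O(q)\cos\vartheta\,d\vartheta
=-\frac{2k}{\pi^2}\int_0^{2\pi}\sin^2\vartheta\,\sqrt{q^{-2}-\tfrac14}\;d\vartheta .
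$$

Both $\sin^2\vartheta$ and $q^{-2}\sin^2\vartheta$ integrate to $\pi$. Jensen's inequality therefore gives $|w'(k)|\le\sqrt3\,k/\pi$, so the slope of $w$ as a function of $k^2$ is at most $\sqrt3/2\pi$ in magnitude. On the disc $k^2$ is uniformly distributed, with variance $1/12$. The variance of $w$ is thus at most $1/16\pi^2$, and

$$
\Big|\int a_0^3\,h\,d\mu\Big|=\big|\langle(w-\langle w\rangle)\hat h\rangle\big|\le\frac{\delta}{4\pi},
\qquad |w-\langle w\rangle|\le\frac{\sqrt3}{2\pi}<0.28 .
\tag{10}
$$

With $D=|a|^2-a_0^2=2a_0{\rm Re}\,h+|h|^2$, we have the exact expansion

$$
I_1[a]-I_1[a_0]=-4\,{\rm Re}\!\int a_0^3h\,d\mu+2\delta^2-2\|a_0h\|^2-\|D\|^2 .
$$

Equation (9) gives $\|D\|\le(2\eta+\delta)\delta$. Since $|a|\le1$, we also have $|D|\le(1+|a_0|)|h|$, whence $\|D\|\le(1+\eta)\delta$. It follows that

$$
I_1[a]-I_1[a_0]\ge-\frac{\delta}{\pi}+c(\delta)\,\delta^2,\qquad
c(\delta)=1.919-\big[\min(0.402+\delta,\ 1.201)\big]^2 .
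\tag{11}
$$

On $[1/4,\,0.7]$ the function $\delta\,c(\delta)$ is concave and exceeds $0.37$ at both ends. For $\delta\ge0.7$ it exceeds $0.47\times0.7$. In both ranges it is larger than $1/\pi$, so every $a$ with $\delta\ge1/4$ is worse than $a_0$. For $\delta\le1/4$ we have $c>1.49$, and the right side of Eq. (11) is at least $-1/(4\pi^2\times1.49)>-0.018$. Hence $I_1[a]>1.52$ for every admissible radial $a$.

Inside the ball $\delta\le1/4$ the problem is convex. For $v\in X$, Eq. (9) gives $\|av\|\le0.451\|v\|$. The second derivative of $I_1$ along $v$ is then at least $4\|v\|^2-12\|av\|^2>0$ for $v\ne0$.

To find the minimum, let $\mathcal Th$ be the orthogonal projection of $(a_0+h)^3$ on $X$, for real $h$ in the ball. The derivative of $\mathcal T$ has norm at most $3(0.451)^2<0.62$, and $\|\mathcal T0\|\le1/4\pi$ by Eq. (10). As $1/4\pi+0.62/4<1/4$, the map $\mathcal T$ is a contraction of the real ball into itself. Its fixed point $h_*$ defines $a_*=a_0+h_*$, which solves

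$$
\hat a_*(k)=1+\widehat{a_*^3}(k)-\big\langle\widehat{a_*^3}\big\rangle,\qquad k\le1 .
\tag{12}
$$

Iteration of Eq. (12) from $\hat a=1$ converges geometrically. The first variation of $I_1$ at $a_*$ along any complex $v\in X$ is $4\,{\rm Re}\int(h_*-\mathcal Th_*)\bar v\,d\mu=0$. By convexity $a_*$ minimizes $I_1$ on the ball, and by Eq. (11) no admissible function outside the ball does better. This proves the second line of Eq. (4) with

$$
C=I_1[a_*] .
\tag{13}
$$

One more property of $a_*$ is essential for the construction below. Equation (9) gives

$$
\int|a_*^3-a_0^3|\,d\mu\le3\eta\delta+3\eta\delta^2+\delta^3<0.21 .
$$

Equations (10) and (12) then show that $\hat a_*$ is continuous on the disc and that $\hat a_*>1-0.28-2\times0.21>0$ there. Positivity implies $|a_*(\boldsymbol u+i\boldsymbol u')|\le e^{|\boldsymbol u'|}$, so $a_*$ is itself admissible, and Eq. (5) follows.

Next we construct the currents. Let the cloud lie in $r\le R$. We apply an odd number $L$ of gradient pulses $B'(t)(x,-y,0)$ at zero bias, each of area $s=\pi/R$, so that $A=Ls$. Between them we apply bias pulses at zero gradient, which rotate the spin about $z$ by angles $\chi_j=\gamma\int B_z\,dt$. Only the areas of the pulses matter, and the Ioffe current never changes sign. These are the ordinary fields of the trap, and they are divergence free.

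Put $\theta=sr/2\in[0,\pi/2]$ and $\xi=\cos\theta$, let $\phi$ be the azimuthal angle, and write

$$
a=S(\xi),\qquad b=-ie^{-i\phi}\sin\theta\;Q(\xi).
$$

A gradient pulse and a bias pulse act, respectively, as

$$
(S,Q)\mapsto\big(\xi S-(1-\xi^2)Q,\ S+\xi Q\big),\qquad
(S,Q)\mapsto\big(e^{-i\chi/2}S,\ e^{i\chi/2}Q\big).
\tag{14}
$$

Both preserve the identity $SS^*+(1-\xi^2)QQ^*=1$, where the star conjugates the coefficients of a polynomial.

Take any continuous positive $\hat a(k)$ on $[0,1]$ with $\langle\hat a\rangle=1$. The cases of interest are $\hat a=1$ and $\hat a=\hat a_*$. Our target is the following convex combination of Legendre polynomials:

$$
S(\xi)=\sum_{j=1,3,\dots,L}c_jP_j(\xi),\qquad c_j\propto(2j+1)\,\hat a(j/L),\qquad \sum_jc_j=1 .
\tag{15}
$$

It is odd and satisfies $S(1)=1$ and $S'(1)>0$. It also has $|S|<1$ on $(-1,1)$ and $S>1$ for $\xi>1$, and $S^2\le0$ for imaginary $\xi$. Thus $(1-S^2)/(1-\xi^2)$, a polynomial of degree $L-1$ in $\xi^2$, is positive for all real $\xi^2$. Choosing one root from each conjugate pair factors it as $QQ^*$, with $Q$ even and of degree $L-1$ in $\xi$.

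The angles follow from the backward recursion of Refs. [7,8]. Suppose that $S$ and $Q$ have degrees $j$ and $j-1$, with the corresponding parities. The conserved identity forces their leading coefficients $S_{\rm top}$ and $Q_{\rm top}$ to have equal modulus. Undoing a bias pulse with $\chi_j=\arg(Q_{\rm top}/S_{\rm top})$ makes them equal. Undoing a gradient pulse then gives $(\xi S+(1-\xi^2)Q,\ \xi Q-S)$, in which the leading terms cancel and both degrees fall by one. After $L$ steps we reach $(1,0)$ up to a phase.

Read forward, these steps produce Eq. (15) exactly. The last angle $\chi_L$ affects no population and can be dropped. For example, $L=3$ and $\hat a=1$ give $S=(7\xi^3-3\xi)/4$ and $\chi_1=-\chi_2=\arccos(-1/8)$. Since $Q$ has no real zero, the retained amplitude $b^{2F}$ carries exactly one vortex in the cloud, with winding number of magnitude $2F$.

We now evaluate the loss. Orthogonality of the Legendre polynomials gives

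$$
\int_0^{\pi/2}S^2\sin\theta\,d\theta=\sum_j\frac{c_j^2}{2j+1}.
\tag{16}
$$

Let $L\to\infty$ with $u=L\theta$ fixed. The Mehler-Heine formula states that $P_j(\cos(z/j))\to J_0(z)$ locally uniformly as $j\to\infty$ [13]. It turns Eq. (15) into a Riemann sum, and $S\to\langle\hat a\,J_0(ku)\rangle=a(u)$. Likewise, $L^2/2$ times the right side of Eq. (16) tends to $\langle\hat a^2\rangle=\|a\|^2$. Hence the functions $\tfrac12S^2L\sin(u/L)$ on $0\le u\le L\pi/2$ converge to $\tfrac12a^2u$, both pointwise and in their integrals.

A constant multiple of these functions dominates the integrand $\tfrac12n\,\Phi_F(S^2)\,u$ of the loss, because $\theta\le(\pi/2)\sin\theta$. The generalized dominated convergence theorem gives

$$
\lim_{L\to\infty}\frac{A^2\Lambda_F}{16\pi n(0)}=I_F[a].
\tag{17}
$$

The choice $\hat a=1$ attains Eq. (4) for $F=1/2$, and $\hat a=\hat a_*$ attains it for $F=1$. This completes the proof of the main result. By Eqs. (5) and (8), even the simple choice $\hat a=1$ is within $1.4\%$ of the optimum for $F=1$.

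For $\hat a=1$ there is also a bound at every $L$, since Eq. (16) then equals $2/[(L+1)(L+2)]$. Take the profile $n=(2/\pi R^2)(1-r^2/R^2)$. Using $d^2r=8\pi\theta\,d\theta/s^2$ and $\sin\theta/\theta\ge1-\theta^2/6\ge1-r^2/R^2$, we find

$$
\Lambda_F\le\frac{64F}{\pi^2(L+1)(L+2)} .
\tag{18}
$$

For $F=1$, nine pulses retain more than $94\%$ of the atoms, and twenty-one pulses retain more than $98.7\%$.

Let us express the result in terms of time. With rectangular pulses of heights $B'$ and $\pm B_0$, a gradient pulse lasts $s/\gamma B'$ and a bias pulse lasts at most $\pi/\gamma B_0$. Taking the largest $L$ that fits into a time $T$, we obtain

$$
\Lambda_1\le[C+o(1)]\,\frac{16\pi n(0)}{(\gamma B'T)^2}\,(1+\beta)^2,\qquad \beta=\frac{B'R}{B_0}.
\tag{19}
$$

Any control whose gradient never exceeds $B'$ has $A\le\gamma B'T$. No axially symmetric control with this peak gradient can therefore improve on Eq. (19) by more than the factor $(1+\beta)^2$. The parameters of Ref. [3] give $\beta\approx0.07$.

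We next show that no tuning of the CDF of Ref. [3] reaches this law. That scheme keeps $B'$ fixed, ramps $B_z=B_0(1-2t/T)$, and adds the field

$$
\pm\frac{2B_0B'}{\gamma T\,(B'^2r_0^2+B_z^2)}\,(y,x,0).
$$

Its gauge-transformed version has the same populations. Define $t_*=(T/2\gamma B_0)^{1/2}$, $\lambda=1/\gamma B't_*$, $\rho=r/\lambda$ and $\sigma=(t-T/2)/t_*$, and assume $\gamma B_0T\ge2$. In the time $\sigma$, the Bloch vector of an atom at $\phi=0$ precesses about

$$
\big(\rho,\ \pm\rho\,\zeta(\sigma),\ -\sigma\big),\qquad \zeta(\sigma)=\frac1{(r_0/\lambda)^2+\sigma^2}.
$$

Consider either of the two intervals with $|\sigma|\ge1$. The direction of $(\rho,0,-\sigma)$ stays within an angle $\rho$ of the $z$ axis and turns through at most $\rho$. The CDF contributes a rotation of at most $\rho\int_1^\infty\sigma^{-2}d\sigma=\rho$. The angle between the Bloch vector and this direction thus changes by at most $2\rho$, and its polar angle by at most $4\rho$.

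For $|\sigma|\le1$ we pass to the frame that rotates with the bias. The transverse field, written as a complex number, becomes $\rho(1\pm i\zeta)e^{i\sigma^2/2}$. This differs from $\pm i\rho\zeta$ by at most $\rho(1+\zeta\sigma^2/2)\le3\rho/2$. Up to an angular error $3\rho$, the motion is therefore a rotation by $\Theta\rho$ about a fixed transverse axis, with $\Theta=\int_{-1}^1\zeta\,d\sigma$. The three errors add up to $11\rho$, so that

$$
|a|^2\ge\cos^2(\Theta\rho/2)-6\rho .
$$

The average of $\cos^2(\Theta\rho/2)$ over a disc $\rho\le\rho_1$ is a positive continuous function of $\Theta\rho_1$ that tends to $1/2$ at infinity. It is thus bounded below by an absolute constant $c_0>0$. With $\rho_1=c_0/12$, the average of $|a|^2$ over this disc is at least $c_0/2$. Once $\lambda$ is small compared with the cloud, we conclude that

$$
\Lambda_F^{\rm CDF}\ge c_1\,n(0)\lambda^2=\frac{2c_1\,n(0)B_0}{\gamma B'^2T}\qquad\text{for every } r_0 ,
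\tag{20}
$$

with an absolute constant $c_1>0$. The CDF can change the prefactor of the Landau-Zener law $1/T$, but not its exponent. The ratio of Eq. (19) to Eq. (20) is $O(1/\gamma B_0T)$, although our sequence never exceeds the gradient $B'$ and the CDF does.

Now we restore the motion of the atoms. Consider the two-dimensional Gross-Pitaevskii equation

$$
i\hbar\partial_t\Psi=\Big[\frac{p^2}{2M}+V(\boldsymbol r)+g|\Psi|^2+H_B\Big]\Psi,\qquad \int|\Psi|^2d^2r=1 .
\tag{21}
$$

Here $V\ge0$ is an optional static optical trap and $g\ge0$. The interaction is spin independent, as in the simulations of Ref. [3]. Let $E(t)$ be the energy per atom without the Zeeman term, and let $A_t$ be the area accumulated up to time $t$. Norms and brackets in this part refer to $d^2r$.

Only the magnetic force changes $E$:

$$
|\dot E|=\frac1M\Big|{\rm Re}\sum_{j=x,y}\langle p_j\Psi|(\partial_jH_B)\Psi\rangle\Big|
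\le\frac{\sqrt2\,\hbar F\dot A_t}{M}\,\|\boldsymbol p\Psi\| .
$$

Since $\|\boldsymbol p\Psi\|\le\sqrt{2ME}$, integration gives

$$
\|\boldsymbol p\Psi\|\le\sqrt{2ME(t)}\le\sqrt{2ME(0)}+\sqrt2\,\hbar FA_t .
\tag{22}
$$

Let $U(\boldsymbol r,t)$ be the spin propagator from $t$ to $T$ for an atom at rest, and put $\Pi=U^\dagger|{-F}\rangle\langle{-F}|U$. The expectation of $\Pi$ is $1-\Lambda_F$ at $t=0$, and it is the true retained fraction $1-\Lambda_F^{\rm GP}$ at $t=T$. The explicit time dependence of $\Pi$ cancels its commutator with $H_B$, and the scalar terms commute with it. Hence

$$
\frac{d}{dt}\langle\Psi|\Pi\Psi\rangle=\frac1M\,{\rm Re}\sum_{j=x,y}\langle p_j\Psi|(\partial_j\Pi)\Psi\rangle .
$$

Duhamel's formula gives $\partial_jU=-i(\boldsymbol v_j\cdot\boldsymbol F)U$ with $|\boldsymbol v_j|\le A-A_t$. A transverse spin component has variance $F/2$ in $|{-F}\rangle$, so $\|\partial_j\Pi\|\le\sqrt{F/2}\,(A-A_t)$. Using Eq. (22) and $A_t(A-A_t)\le A^2/4$, we arrive at

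$$
\big|\Lambda_F^{\rm GP}-\Lambda_F\big|\le\sqrt{2F}\,AT\left[\sqrt{\frac{E(0)}{M}}+\frac{\hbar FA}{4M}\right].
\tag{23}
$$

If all fields are multiplied by $\kappa$ and the duration is divided by $\kappa$, then $A$ and $\Lambda_F$ are unchanged and this error falls as $1/\kappa$. The limit (4), its attainment and the comparison with the CDF thus hold for Eq. (21) whenever the right side of Eq. (23) is $o(A^{-2})$.

As an example, take $^{23}$Na with $B'=300$ G/cm and $B_0=1$ G, in an optically held cloud with $R=50\ \mu$m and $\sqrt{E(0)/M}=2$ mm/s. Nine pulses last at most $10\ \mu$s. Equation (18) gives $5.9\%$ and Eq. (23) gives $1.9\%$. Apart from the rounding of the profile at its edge, the loss is then below $8\%$, with motion and interactions included.

Some remarks on the scope are in order. In a purely magnetic trap the initial and final WFSS are tilted from the axis by at most $\beta$. This changes $\sqrt{\Lambda_F}$ by at most $\sqrt{2F}\,\beta$. A quarter turn about $z$ and one extra gradient pulse of area $B'/B_0$ at each end reduce the tilt to at most $\beta^3/3$.

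Our optimality statement concerns fast control. It does not exclude slower protocols that first remove atoms from the axis. For the micron-sized cloud of Ref. [3] at 300 G/cm, Eq. (23) is not informative, and we make no claim about that case. We have also optimized only the number of atoms, which is the figure of merit of Refs. [3,5]. The pulses imprint a radial phase as well, and the resulting energy is bounded by Eq. (22). For $F>1$ we have shown only that the optimal constant in Eq. (4) lies between $1$ and $2F$.

In summary, we have found the least atom loss in fast topological vortex formation. For $F=1$ it is asymptotically $16\pi C\,n(0)/A^2$ among all axially symmetric controls with a linear field, where $1.52<C<1.541$. Breaking the symmetry could gain at most the factor $C$. The optimum is reached by alternating the currents in the existing Ioffe bars and bias coil, with angles obtained from a combination of Legendre polynomials. The loss then decreases as $T^{-2}$, whereas the counter-diabatic linear ramp is limited to $T^{-1}$ for every matching radius.

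---

[1] M. Nakahara, T. Isoshima, K. Machida, S.-i. Ogawa, and T. Ohmi, Physica B **284–288**, 17 (2000); T. Isoshima, M. Nakahara, T. Ohmi, and K. Machida, Phys. Rev. A **61**, 063610 (2000); S.-I. Ogawa *et al.*, Phys. Rev. A **66**, 013617 (2002).

[2] A. E. Leanhardt *et al.*, Phys. Rev. Lett. **89**, 190403 (2002); M. Kumakura *et al.*, Phys. Rev. A **73**, 063605 (2006).

[3] S. Masuda, U. Güngördü, X. Chen, T. Ohmi, and M. Nakahara, Phys. Rev. A **93**, 013626 (2016); arXiv:1507.03052.

[4] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).

[5] T. Ollikainen, S. Masuda, M. Möttönen, and M. Nakahara, Phys. Rev. A **95**, 013615 (2017).

[6] R. K. Luneburg, *Mathematical Theory of Optics* (University of California Press, 1964).

[7] J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).

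[8] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016); see also A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.

[9] J. Roland and N. J. Cerf, Phys. Rev. A **65**, 042308 (2002).

[10] T. J. Yoder, G. H. Low, and I. L. Chuang, Phys. Rev. Lett. **113**, 210501 (2014).

[11] E. Majorana, Nuovo Cimento **9**, 43 (1932).

[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 7.3.1.

[13] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975), Theorem 8.1.1.
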